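\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\vv}{\mathbf v}
\DeclareMathOperator\maj{maj}
\newcommand{\qbin}[2]{\begin{bmatrix}{#1}\\ {#2}\end{bmatrix}_q}

\title{Counting lattice paths by crossings and major index:\\ a short proof by induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Elizalde found $q$-binomial formulas for the distribution of the major index on lattice paths that cross a horizontal line at least $r$ times, and on pairs of lattice paths that cross each other at least $r$ times. We derive all of them from one lemma, a weighted form of the method of images, which is proved by deleting the last step. The only other ingredients are the recurrence and the symmetry of the $q$-binomial coefficients.
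\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Background}

Lattice paths with many crossings of a line can be counted by repeated reflection, as was done by Engelberg~\cite{Eng} and Sen~\cite{Sen}. Reflecting part of a path changes its major index irregularly. Nevertheless, Elizalde~\cite{El1} showed that the formulas have simple $q$-analogues for this statistic, both for a path crossing a line and for two paths crossing each other.

Two complete proofs are known to us. The one in~\cite{El1} constructs four corner-flipping bijections, computes their effect on the major index, and composes them in nine cases for single paths and four cases for pairs. The one in~\cite{El2} also records the number of descents. It uses bijections on two-rowed arrays, in the tradition of Krattenthaler and Mohanty~\cite{KM,Krat}.

Induction has been considered before. Seo and Yee~\cite[Lemma~2.1]{SY} used it for an identity equivalent to one of the single-path cases. In~\cite[Section~3]{El2}, Elizalde outlines an induction for single paths, which splits each of the nine cases according to the last step and checks each resulting formula. He sets it aside as tedious, and remarks that it is much less clear how an induction could handle pairs.

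Here we give one short induction that covers both problems. It never manipulates the closed formulas. Instead, it compares paths having many crossings with unrestricted paths from another starting point. On one side of the line, the two families obey the same last-step recurrence, so it is enough to match them on the line itself. There the comparison reduces to the symmetry of a $q$-binomial coefficient, or of a product of two.

Several of the ideas are borrowed. The method of images is classical. Our displaced starting points are those of~\cite{El1}, and the symmetry~\eqref{eq:sym} below is the enumerative content of the bijections in that paper, although we verify it directly. The notion of oscillation is adapted from the partition sieve of Andrews~\cite{And} and Bressoud~\cite{Bre}, where oscillations of successive ranks are counted through recurrences; see~\cite{CES} for the dictionary between ranks and paths. Our contribution is Lemma~\ref{lem:images} and the uniform proof that it provides. This proof is not bijective.

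\subsection{Basic definitions}\label{sec:basic}

Single paths have steps $U=(1,1)$ and $D=(1,-1)$, and paths in a pair have steps $N=(0,1)$ and $E=(1,0)$. We identify $U$ with $N$ and $D$ with $E$. A \emph{valley} is the middle vertex of a factor $EN$, and its \emph{position} is the number of steps that precede it. The \emph{major index} $\maj(P)$ is the sum of the positions of the valleys of $P$.

The $q$-binomial coefficient $\qbin nk$ equals $\prod_{i=1}^k(1-q^{n-k+i})/(1-q^i)$ for $0\le k\le n$, and it is zero otherwise. It is invariant under $k\mapsto n-k$, and for $n\ge1$ it satisfies
\begin{equation}\label{eq:pascal}
\qbin nk=\qbin{n-1}{k-1}+q^k\qbin{n-1}{k}=q^{n-k}\qbin{n-1}{k-1}+\qbin{n-1}{k}.
\end{equation}
We need MacMahon's formula~\cite{Mac}, split according to the last step.

\begin{lemma}\label{lem:mac}
The sum of $q^{\maj(P)}$ over the paths from a given point with $n$ steps, $k$ of which are $E$, is $\qbin nk$. If $n\ge1$, the paths ending in $E$ contribute $\qbin{n-1}{k-1}$, and those ending in $N$ contribute $q^k\qbin{n-1}{k}$.
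\end{lemma}

\begin{proof}
This is clear for $n\le1$, and we proceed by induction. A final $E$ creates no valley, which gives the first contribution. A final $N$ creates a valley at position $n-1$ exactly when it follows an $E$, so the second contribution is $q^{n-1}\qbin{n-2}{k-1}+q^k\qbin{n-2}{k}$. Now apply~\eqref{eq:pascal}.
\end{proof}

Section~\ref{sec:main} states the formulas and Section~\ref{sec:images} contains the induction. We apply it to single paths in Section~\ref{sec:line-proofs} and to pairs in Section~\ref{sec:pairs-proofs}. Section~\ref{sec:further} comments on descents.

\section{Main results}\label{sec:main}

\subsection{Paths crossing a line}

A path \emph{crosses} the line $y=\ell$ at each vertex on this line that lies between two steps of the same kind. Let $G_{a,b}^{\ge r,\ell}$ be the sum of $q^{\maj(P)}$ over the paths from the origin with $a$ steps $U$, $b$ steps $D$, and at least $r$ crossings of $y=\ell$.

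\begin{theorem}[{\cite[Theorems 2.1 and 2.2]{El1}}]\label{thm:line}
Let $a,b\ge0$ and $\ell\in\Z$, with $\ell\neq0$ or $a\neq b$. Then, for $m\ge0$ in the first two formulas and $m\ge1$ in the last two,
\begin{align}
G_{a,b}^{\ge 2m,\ell}&=q^{m(2m+1+\ell)}\qbin{a+b}{a+2m}&&\text{if }0\le\ell\le a-b,\label{eq:G1}\\
G_{a,b}^{\ge 2m,\ell}&=q^{m(2m-1-\ell)}\qbin{a+b}{a-2m}&&\text{if }0\ge\ell\ge a-b,\label{eq:G2}\\
G_{a,b}^{\ge 2m-1,\ell}&=q^{m(2m-1-\ell)}\qbin{a+b}{a+2m-1-\ell}&&\text{if }\ell\le\min(0,a-b),\label{eq:G3}\\
G_{a,b}^{\ge 2m-1,\ell}&=q^{(m-1)(2m-1+\ell)}\qbin{a+b}{a-2m+1-\ell}&&\text{if }\ell\ge\max(0,a-b).\label{eq:G4}
\end{align}
If $\ell\notin\{0,a-b\}$, then \eqref{eq:G1} and~\eqref{eq:G2} also give $G_{a,b}^{\ge 2m+1,\ell}$, and \eqref{eq:G3} and~\eqref{eq:G4} also give $G_{a,b}^{\ge 2m,\ell}$.
In the remaining case $\ell=0$ and $a=b$, we have, for $a\ge1$ and $r\ge0$,
\begin{equation}\label{eq:G5}
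G_{a,a}^{\ge r,0}=(1+q^a)\,q^{\binom{r+1}{2}}\qbin{2a-1}{a+r}.
\end{equation}
\end{theorem}

The weak inequalities absorb the cases $\ell=0$ and $\ell=a-b$, which are listed separately in~\cite{El1}. For example, $\ell=0$ gives $q^{\binom{r+1}{2}}\qbin{a+b}{a+r}$ when $a>b$, and $q^{\binom r2}\qbin{a+b}{a-r}$ when $a<b$. The condition $a\ge1$ in~\eqref{eq:G5}, tacit in~\cite{El1}, only excludes the empty path, for which the formula fails at $r=0$.

\subsection{Pairs of paths crossing each other}

Suppose that two paths reach a common vertex by different steps, run together for zero or more steps, and then separate by different steps. This is a \emph{crossing} if each path leaves by the kind of step with which it arrived. Let $H^{\ge r}_{A\to B,A'\to B'}$ be the sum of $q^{\maj(P)+\maj(Q)}$ over the pairs with at least $r$ crossings in which $P$ goes from $A$ to $B$ and $Q$ goes from $A'$ to $B'$.

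Write $(x,y)\prec(x',y')$ if $x<x'$ and $y>y'$, and let $\preceq$ mean $\prec$ or $=$. Given points $A_i=(x_i,y_i)$ and $B_i=(u_i,v_i)$ of $\Z^2$, for $i=1,2$, put
$$f_r=q^{r(r+x_2-x_1)}\qbin{u_2-x_1+v_2-y_1}{u_2-x_1+r}\qbin{u_1-x_2+v_1-y_2}{u_1-x_2-r}.$$
Let $\vv=(1,-1)$. By Lemma~\ref{lem:mac},
\begin{equation}\label{eq:f}
f_r=q^{r(r+x_2-x_1)}\,H^{\ge0}_{A_1-r\vv\to B_2,\;A_2+r\vv\to B_1}.
\end{equation}

\begin{theorem}[{\cite[Theorems 2.3 and 2.4]{El1}}]\label{thm:pairs}
Let $A_1\preceq A_2$ and $B_1\preceq B_2$. Assume that $x_1+y_1=x_2+y_2$ or that $q=1$.
\begin{enumerate}[(a)]
\item If $A_1\prec A_2$ and $B_1\prec B_2$, then, for $m\ge0$,
\begin{align*}
H^{\ge 2m+1}_{A_1\to B_2,A_2\to B_1}&=H^{\ge 2m}_{A_1\to B_2,A_2\to B_1}=f_{2m},\\
H^{\ge 2m+2}_{A_1\to B_1,A_2\to B_2}&=H^{\ge 2m+1}_{A_1\to B_1,A_2\to B_2}=f_{2m+1}.
\end{align*}
\item If exactly one of $A_1=A_2$ and $B_1=B_2$ holds, then $H^{\ge r}_{A_1\to B_1,A_2\to B_2}=f_r$ for $r\ge0$.
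\item If $A_1=A_2=A$ and $B_1=B_2=B$, then $H^{\ge0}_{A\to B,A\to B}=f_0$ and, for $r\ge1$,
$$H^{\ge r}_{A\to B,A\to B}=2\sum_{j\ge1}(-1)^{j-1}f_{r+j}.$$
\end{enumerate}
\end{theorem}

In (b) and (c), exchanging $B_1$ and $B_2$ does not change the left-hand sides, since at most it swaps the two paths.

\section{Proof ingredient: the method of images}\label{sec:images}

We will view both a path and a pair of paths as a walk in a directed graph of the following kind. Every vertex has a \emph{time} in $\Z_{\ge0}$, a \emph{height} in $\Z$, and finitely many incoming edges. Every edge, or \emph{step}, increases the time by $1$ and changes the height by at most $1$. At time $0$ there is one vertex $S_s$ of each height $s$ in a fixed parity class, and walks start at these vertices. A walk $e_1e_2\cdots e_n$ from $S_s$ has weight
$$c_s\,w(e_1,e_2)\,w(e_2,e_3)\cdots w(e_{n-1},e_n),$$
for given factors $c_s$ and $w(e',e)$. Let $Z_s(e)$ be the total weight of the walks from $S_s$ whose last step is the edge $e$. Our one assumption on the weights is that, for all $s$ and for $\eps=\pm1$,
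\begin{equation}\label{eq:sym}
Z_s(e)=Z_{2\eps-s}(e)\qquad\text{whenever $e$ goes from height $\eps$ to height $0$.}
\end{equation}

A \emph{crossing} of a walk is a sign change in the sequence of its nonzero heights. For $r\ge0$ and $\eps=\pm1$, call a walk \emph{$(r,\eps)$-oscillating} if it has a subsequence of $r$ vertices whose heights are nonzero and alternate in sign, the last sign being $\eps$. For $r=0$, every walk qualifies. We consider walks from height $s$ to height $t$, where
\begin{equation}\label{eq:cond}
\eps t\le 0\le(-1)^r\eps s.
\end{equation}
This says that each endpoint either has height zero or continues the alternation of signs.

\begin{lemma}\label{lem:cross}
If~\eqref{eq:cond} holds and $(s,t)\ne(0,0)$, then a walk from height $s$ to height $t$ has at least $r$ crossings if and only if it is $(r,\eps)$-oscillating.
\end{lemma}

\begin{proof}
For $r\ge1$, having at least $r$ crossings means having $r+1$ vertices of alternating signs. Dropping the first or the last of them leaves an $(r,\eps)$-oscillation. Conversely, an endpoint of nonzero height extends an $(r,\eps)$-oscillation to $r+1$ vertices.
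\end{proof}

\begin{lemma}\label{lem:images}
Assume~\eqref{eq:sym}. Let $e$ be a step ending at height $t$, and suppose that~\eqref{eq:cond} holds. Then the $(r,\eps)$-oscillating walks from $S_s$ with last step $e$ have total weight $Z_{s'}(e)$, where
$$s'=\eps(|s|+2r).$$
\end{lemma}

\begin{proof}
We use induction on $r$ and, for fixed $r$, on the time at which $e$ begins. If $r=0$, then $s'=s$ and there is nothing to prove. Let $r\ge1$, and let $h$ be the height at which $e$ begins.

Suppose that $\eps h>0$, so that $e$ goes from height $\eps$ to height $0$. A walk ending with $e$ is then $(r,\eps)$-oscillating if and only if it is $(r-1,-\eps)$-oscillating, because the initial vertex of $e$ supplies the last sign. Condition~\eqref{eq:cond} holds for $(r-1,-\eps)$, since $t=0$. By induction on $r$, the total weight is $Z_{2\eps-s'}(e)$, which equals $Z_{s'}(e)$ by~\eqref{eq:sym}.

Suppose that $\eps h\le0$, so that neither end of $e$ has sign $\eps$. If $e$ begins at time $0$, both quantities vanish: the walk consisting of $e$ is not $(r,\eps)$-oscillating, and it does not start at $S_{s'}$, whose height has sign $\eps$. Otherwise, deleting $e$ does not affect whether a walk is $(r,\eps)$-oscillating. The induction hypothesis applies to every step $e'$ that ends where $e$ begins, so the total weight is $\sum_{e'}Z_{s'}(e')\,w(e',e)=Z_{s'}(e)$.
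\end{proof}

\section{Proofs for paths crossing a line}\label{sec:line-proofs}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
The empty path is trivial, so assume that $a+b\ge1$. Translate the paths so that the line becomes the $x$-axis. They are then walks in which the point $(n,h)$ has time $n$ and height $h$, and $S_s=(0,s)$ for $s\equiv\ell\pmod2$. The two notions of crossing agree. Give a path $P$ from $S_s$ the weight
$$q^{(s-1)^2/8+\maj(P)}.$$
This has the required form, because each valley is determined by two consecutive steps.

To check~\eqref{eq:sym}, let $e$ go from $(n-1,\eps)$ to $(n,0)$, and put $z=s-\eps$. A path from $S_s$ to $(n,0)$ has $(n+s)/2$ steps $D$, so Lemma~\ref{lem:mac} gives
$$Z_s(e)=q^{z^2/8}\qbin{n-1}{(n-1+z)/2}\cdot\begin{cases}1&\text{if }\eps=1,\\ q^{n/2}&\text{if }\eps=-1.\end{cases}$$
This is an even function of $z$, which proves~\eqref{eq:sym}.

Now let $s=-\ell$ and $t=a-b-\ell$, and suppose that $(s,t)\neq(0,0)$ and that~\eqref{eq:cond} holds. Apply Lemmas~\ref{lem:cross} and~\ref{lem:images}, and sum over the last step. A path from $S_{s'}$ to $(a+b,t)$ has $a+(s-s')/2$ steps $U$, so
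$$G_{a,b}^{\ge r,\ell}=q^{((s'-1)^2-(s-1)^2)/8}\qbin{a+b}{a+(s-s')/2}.$$
Formulas \eqref{eq:G1}--\eqref{eq:G4} are the instances $\eps=-1,\,1,\,-1,\,1$, in which $s'=-\ell-4m$, $-\ell+4m$, $\ell-4m+2$, $\ell+4m-2$, respectively. The sentence that follows them holds because the number of crossings is odd when $st<0$ and even when $st>0$.

Finally, let $s=t=0$. A path whose last step begins at height $-\eps$ has at least $r$ crossings if and only if it is $(r,\eps)$-oscillating, by Lemma~\ref{lem:cross} applied to the path without that step. Lemma~\ref{lem:images} therefore applies with $s'=-2r$ to the paths ending in $D$, and with $s'=2r$ to those ending in $U$. By Lemma~\ref{lem:mac},
$$G_{a,a}^{\ge r,0}=q^{\binom{r+1}{2}}\qbin{2a-1}{a-r-1}+q^{\binom r2}\,q^{a+r}\qbin{2a-1}{a+r},$$
which is~\eqref{eq:G5}.
\end{proof}

\section{Proofs for pairs of paths crossing each other}\label{sec:pairs-proofs}

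\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
The formulas for $H^{\ge0}$ follow from~\eqref{eq:f}. For the others, we may assume that
\begin{equation}\label{eq:later}
u_i+v_i>x_j+y_j\qquad\text{for all }i,j,
\end{equation}
since otherwise both sides vanish. Indeed, a crossing requires a vertex interior to both paths. Also, $f_r\ne0$ forces $u_i\ge x_2+r$ and $v_i\ge y_1+r$, which imply~\eqref{eq:later} if $r\ge1$ or $A_1\prec A_2$.

\medskip\noindent\textbf{Pairs as walks.}
Suppose first that $x_1+y_1=x_2+y_2$, and translate so that this sum is $0$. Let the two paths advance simultaneously. A vertex at time $n$ is an ordered pair of points on the line $x+y=n$, and its height is the abscissa of the second point minus that of the first. A step moves each point by $N$ or $E$. Put $\bar x=(x_1+x_2)/2$. For $s\equiv x_2-x_1\pmod 2$, let $S_s$ be the vertex at time $0$ with abscissas $\bar x-s/2$ and $\bar x+s/2$, and keep only the vertices that can be reached from these. A crossing of the two paths is a sequence of consecutive heights $\pm1,0,\dots,0,\mp1$, that is, a crossing of the walk. Give a walk $(P,Q)$ from $S_s$ the weight
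$$q^{s^2/4+\maj(P)+\maj(Q)}.$$

To check~\eqref{eq:sym}, let $e$ go from height $\eps$ to height $0$, ending at time $n$ with both points at abscissa $\bar x+k$. The path that arrives by $E$ (the first if $\eps=1$, the second if $\eps=-1$) has $k+\eps s/2$ steps $E$. The other one arrives by $N$ and has $k-\eps s/2$ steps $E$. With $z=(\eps s-1)/2$, Lemma~\ref{lem:mac} gives
$$Z_s(e)=q^{z^2+k-1/4}\qbin{n-1}{k-\frac12+z}\qbin{n-1}{k-\frac12-z}.$$
This is even in $z$, and $s\mapsto2\eps-s$ changes $z$ into $-z$, so~\eqref{eq:sym} holds.

\medskip\noindent\textbf{Applying the lemmas.}
Let the paths end at $(B,B')$, which is $(B_1,B_2)$ or $(B_2,B_1)$, and let $n\ge1$ be the length of the shorter one. A pair consists of a walk of $n$ steps, which contains all the crossings, followed by a possibly empty tail of the longer path. The final height $t$ of the walk is positive, zero or negative according as $B\prec B'$, $B=B'$ or $B'\prec B$. For instance, if $B\prec B'$, then at time $n$ either the first path is at $B$, strictly north of the second, or the second is at $B'$, strictly east of the first.

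The factor that the tail contributes to the weight depends only on the tail and on the last step $e$ of the walk. Multiply the identity of Lemma~\ref{lem:images} by this factor, and sum over $e$ and the tail. With $s=x_2-x_1\ge0$, we find that, whenever~\eqref{eq:cond} holds, the sum of $q^{\maj(P)+\maj(Q)}$ over the $(r,\eps)$-oscillating pairs from $(A_1,A_2)$ to $(B,B')$ is
\begin{equation}\label{eq:osc}
q^{r(r+s)}\cdot\begin{cases}
H^{\ge0}_{A_1-r\vv\to B,\;A_2+r\vv\to B'}&\text{if }\eps=1,\\[2pt]
H^{\ge0}_{A_2+r\vv\to B,\;A_1-r\vv\to B'}&\text{if }\eps=-1.
\end{cases}
\end{equation}

For even $r$, take $\eps=1$ and $(B,B')=(B_2,B_1)$. For odd $r$, take $\eps=-1$ and $(B,B')=(B_1,B_2)$. Then~\eqref{eq:cond} holds, and~\eqref{eq:osc} equals $f_r$ by~\eqref{eq:f}. Lemma~\ref{lem:cross} now gives (b) and the right-hand equalities in (a). The left-hand equalities hold because the number of crossings is odd when $st<0$ and even when $st>0$.

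In (c) we have $s=t=0$, so~\eqref{eq:cond} always holds, and~\eqref{eq:osc} equals $f_r$ for both signs $\eps$. Let $r\ge1$. A pair is $(r+1,\eps)$-oscillating for neither sign if it has fewer than $r$ crossings, for one sign if it has exactly $r$, and for both if it has more. Hence
$$H^{\ge r}_{A\to B,A\to B}+H^{\ge r+1}_{A\to B,A\to B}=2f_{r+1}.$$
All terms vanish for large $r$, and (c) follows.

\medskip\noindent\textbf{Other starting points, for $q=1$.}
It remains to treat $A_1\prec A_2$ with $x_1+y_1\ne x_2+y_2$. Cut the path whose starting point has the smaller coordinate sum where it reaches the antidiagonal of the other starting point; this is possible by~\eqref{eq:later}. No crossing is lost, and the new starting points are still related by $\prec$. Apply the formulas already proved, and sum over the initial piece that was removed. On the right-hand side, translate this piece by $-r\vv$ if it starts at $A_1$, or by $r\vv$ if it starts at $A_2$, and reattach it. Each pair counted by~\eqref{eq:f} arises exactly once, so the sum is $f_r$.
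\end{proof}

\section{Further research}\label{sec:further}

We have not recovered the refinement by the number of descents (valleys) proved in~\cite{El2}. With that statistic included, \eqref{eq:sym} fails for every choice of nonzero factors $c_s$. For example, the three paths from $(0,0)$ to $(4,0)$ that end in $U$ have $1$, $1$ and $2$ valleys, whereas the three from $(0,-2)$ have one each. However, the proof of Lemma~\ref{lem:images} uses only the recurrence, the initial values and the symmetry of the functions $Z_{s'}$. It would be interesting to know whether other solutions of the recurrence give an equally short proof of the refined formulas.

\end{document}
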